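\documentclass[onecolumn]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{clm}{Claim}
\newtheorem{fact}{Fact}

\begin{document}
\title{\Large\bf Acyclic Edge Coloring of 2-degenerate Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper edge coloring is \emph{acyclic} if every cycle receives at least three colors, and $a'(G)$ denotes the smallest number of colors in such a coloring of $G$. Basavaraju and Chandran showed that $a'(G)\le\Delta+1$ for every 2-degenerate graph $G$ of maximum degree $\Delta$. We give a short, self-contained proof of their theorem. It rests on one extension lemma, which is applied at two vertices with a common neighbour.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. An edge coloring is \emph{proper} if edges with a common end have different colors. It is \emph{acyclic} if, in addition, no cycle is \emph{bichromatic}, that is, colored with only two colors. The \emph{acyclic chromatic index} $a'(G)$ is the least number of colors in an acyclic edge coloring of $G$. Acyclic colorings go back to Gr\"unbaum \cite{Grun}, who considered the vertex version. If $\Delta$ is the maximum degree of $G$, then clearly $a'(G)\ge\Delta$.

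Fiam\v{c}\'{\i}k \cite{Fiam} and, independently, Alon, Sudakov and Zaks \cite{ASZ} conjectured that $a'(G)\le\Delta+2$ always holds. The first bound linear in $\Delta$ is due to Alon, McDiarmid and Reed \cite{AMR}. Later improvements include $4\Delta-4$, by Esperet and Parreau \cite{EP}, and $\lceil 3.142(\Delta-1)\rceil+1$, by Kirousis, Livieratos and Singh \cite{KLS}.

Much more is known for sparse graphs. A graph is \emph{$k$-degenerate} if each of its nonempty induced subgraphs contains a vertex of degree at most $k$. Muthu, Narayanan and Subramanian \cite{MNS} obtained the bound $\Delta+1$ for outerplanar graphs, and Basavaraju and Chandran \cite{BC} extended it to all 2-degenerate graphs. For 3-degenerate graphs, Anto, Basavaraju, Hegde and Kulamarva \cite{ABHK} obtained $\Delta+5$. Hou \cite{Hou} and Wang and Zhang \cite{WZ} studied the structure of minimal graphs that cannot be colored with a given number of colors.

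\medskip
\noindent\textbf{Our Result:} We give a new proof of the theorem of Basavaraju and Chandran.

\begin{thm}[\cite{BC}]\label{thm:main}
Every 2-degenerate graph $G$ with maximum degree $\Delta$ satisfies $a'(G)\le\Delta+1$.
\end{thm}

Cycles show that the bound cannot be lowered. The only earlier proof of the full theorem known to us is the original one, which runs through twenty-four lemmas and many successive recolorings. The proof below has four lemmas and uses no outside result.

The saving comes from deleting \emph{all} low-degree neighbours of a vertex $x$ at once, and describing the obstruction to putting them back (Lemma~\ref{lem:ext}). This helps in two ways. First, once these neighbours are gone, the colors of the two remaining edges at $x$ can be exchanged without creating a bichromatic cycle. The repairs made in Section~3.3 of \cite{BC} are therefore not needed. Second, the lemma holds for any graph and any precoloring, so it can be used again at a second vertex. One recolored edge and this second application replace the analysis in Sections~3.4 and~3.5 of \cite{BC}.

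\medskip
\noindent\textbf{Remark:} Several ideas are taken from \cite{BC}, whose arXiv numbering we follow. These are the primary and secondary pivots, the exchange of two colors at the primary pivot, and the observation that both of these colors occur at the secondary pivot (Lemma~17 there). The symmetry between the two pivots is also pointed out there. Our Lemma~\ref{lem:ext} is a precoloring form of their Critical Path Property (Lemmas~2--8), and Claim~\ref{clm:two} uses the idea of their Lemma~7. Deleting a vertex of degree two instead of an edge is a device also used in \cite{WZ}. A color exchange is used in both \cite{Hou} and \cite{WZ} to exclude adjacent vertices of degrees two and three.

\section{Preliminaries}

Fix $\Delta$ and let $C=\{1,\ldots,\Delta+1\}$. From now on every graph has maximum degree at most $\Delta$. A \emph{valid coloring} is an acyclic edge coloring with colors from $C$. To \emph{extend} a valid coloring of a subgraph is to color further edges, changing no color already given, so that the result is valid.

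A vertex \emph{sees} the colors of its incident edges and \emph{misses} the other colors of $C$. We write $M_c(v)$ for the set of colors that $v$ misses in the coloring $c$. A vertex with at most $\Delta-1$ colored edges misses at least two colors.

\medskip
\noindent\textbf{Bichromatic Paths:} Let $\alpha\ne\gamma$ be colors. In a valid coloring, each component of the spanning subgraph formed by the edges colored $\alpha$ or $\gamma$ is a path, possibly a single vertex. We call these the \emph{$\{\alpha,\gamma\}$-components}. The \emph{$(\alpha,\gamma)$-path from $v$} is the longest path that starts at $v$ and has colors $\alpha,\gamma,\alpha,\ldots$ in this order. If $v$ misses $\alpha$, this path is just $v$. If $v$ misses $\gamma$, it is the whole $\{\alpha,\gamma\}$-component of $v$.

\begin{fact}\label{fact:add}
Let $y$ be a vertex of $H$ with exactly two neighbours, $x$ and $w$, and let $d$ be a valid coloring of $H-y$. Let $\gamma\in M_d(x)$ and $\alpha\in M_d(w)$ be distinct. Unless the $(\alpha,\gamma)$-path from $x$ ends at $w$, coloring $xy$ with $\gamma$ and $yw$ with $\alpha$ extends $d$ to $H$.
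\end{fact}

Indeed, the new coloring is proper. A bichromatic cycle would contain $y$, and removing $y$ from it would leave the $(\alpha,\gamma)$-path from $x$, ending at $w$.

\medskip
\noindent\textbf{Locked Colorings:} A valid coloring is \emph{locked at $x$}, with \emph{terminal} $w$, if
\begin{itemize}
\item $x$ sees exactly two colors, and $w$ misses both of them; and
\item for every color $\alpha$ seen by $x$ and every color $\gamma$ missed by $x$, the $(\alpha,\gamma)$-path from $x$ ends at $w$.
\end{itemize}
Such a path cannot stop after its first edge, since $w$ misses $\alpha$. This gives the following.

\begin{fact}\label{fact:lock}
If a coloring is locked at $x$, then both neighbours of $x$ in the colored graph see every color that $x$ misses.
\end{fact}

\begin{lem}\label{lem:ext}
Let $x$ be a vertex of a graph $H$. Let $Y$ be a set of neighbours of $x$, each of degree at most two, such that $x$ has at most two neighbours outside $Y$. If a valid coloring $c$ of $H-Y$ does not extend to $H$, then $c$ is locked at $x$, with a terminal that has a neighbour in $Y$.
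\end{lem}

\begin{proof}
If $c$ does not extend to $H-y$ for some $y\in Y$, replace $H$ and $Y$ by $H-y$ and $Y\setminus\{y\}$. We may thus assume that $c$ extends to $H-y$ for every $y\in Y$. Note that $Y\neq\emptyset$. Let $A$ be the set of colors that $x$ sees in $c$, so that $|A|\le2$.

\begin{clm}\label{clm:one}
Let $y\in Y$, and let $d$ be any extension of $c$ to $H-y$. Then $y$ has a neighbour $w\ne x$, we have $M_d(w)=A$ and $|A|=2$, and the $(\alpha,\gamma)$-path from $x$ in $d$ ends at $w$ for all $\alpha\in A$ and $\gamma\in M_d(x)$.
\end{clm}

Every neighbour of $y$ misses at least two colors in $d$. If $x$ were the only neighbour of $y$, any color of $M_d(x)$ could be given to $xy$. So $w$ exists. Suppose that $w$ misses a color $\alpha\notin A$.
\begin{itemize}
\item If $x$ misses $\alpha$, take $\gamma\in M_d(x)\setminus\{\alpha\}$. The $(\alpha,\gamma)$-path from $x$ ends at $x$.
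\item Otherwise $\alpha=d(xu)$ for some $u\in Y$. As $u$ sees at most one other color, it misses some $\gamma\in M_d(x)$. The $(\alpha,\gamma)$-path from $x$ ends at $u$, and $u\neq w$ because $u$ sees $\alpha$.
\end{itemize}
In both cases Fact~\ref{fact:add} extends $d$ to $H$, a contradiction. Hence $M_d(w)\subseteq A$, and comparing sizes gives $M_d(w)=A$ and $|A|=2$. The last assertion now follows from Fact~\ref{fact:add}. This proves Claim~\ref{clm:one}.

\medskip
Fix $y$, $d$ and $w$ as in the claim. The vertex $w$ sees all colors of $M_d(x)$ and is also adjacent to $y$. So it has degree at least three, and $w\notin Y$. Consequently,
\begin{equation}\label{eq:avoid}
\text{a path from $x$ to $w$ whose first edge lies in $H-Y$ contains no vertex of $Y$,}
\end{equation}
because such a path could pass through a vertex of $Y$ only by using the edge joining that vertex to $x$. The next claim completes the proof of the lemma.

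\begin{clm}\label{clm:two}
For all $\alpha\in A$ and $\gamma\in C\setminus A$, the $(\alpha,\gamma)$-path from $x$ in $c$ ends at $w$.
\end{clm}

If $\gamma\in M_d(x)$, this follows from Claim~\ref{clm:one} and (\ref{eq:avoid}). Otherwise $\gamma=d(xu)$ for some $u\in Y\setminus\{y\}$. Restrict $d$ to $H-y-u$. If the $(\alpha,\gamma)$-path from $x$ in this restriction ends at $w$, we are again done by (\ref{eq:avoid}). If it does not, Fact~\ref{fact:add} gives an extension $d'$ of the restriction to $H-u$, with $d'(xy)=\gamma$ and $d'(yw)=\alpha$.

Take $\delta\in M_d(x)$, and note that $\delta\in M_{d'}(x)$ as well. In $d$, the $(\alpha,\delta)$-path from $x$ ends at $w$ and avoids $Y$. In $d'$ it therefore continues along $wy$ and ends at $y$, which sees $\alpha$. But Claim~\ref{clm:one}, applied to $u$ and $d'$, says that it ends at a vertex which misses $\alpha$. This contradiction proves Claim~\ref{clm:two}.
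\end{proof}

\section{Proof of Theorem 1}

Suppose that some 2-degenerate graph of maximum degree at most $\Delta$ has no valid coloring, and let $G$ be one with the fewest vertices. Call a vertex \emph{small} if its degree in $G$ is at most two, and \emph{big} otherwise. Disjoint unions of paths and cycles have valid colorings, so $G$ has a big vertex and $\Delta\ge3$.

\medskip
\noindent\textbf{Selection of a Pivot:} A \emph{pivot} is a big vertex with at most two big neighbours. Pivots exist, by 2-degeneracy applied to the subgraph induced by the big vertices. Let $x$ be an arbitrary pivot, and let $Y\neq\emptyset$ be the set of its small neighbours.

\subsection{Properties of the valid colorings of $G-Y$}

By minimality, $G-Y$ has a valid coloring $c$. No valid coloring of $G-Y$ extends to $G$, so Lemma~\ref{lem:ext} shows that
\begin{equation}\label{eq:all}
\text{every valid coloring of $G-Y$ is locked at $x$, with a terminal adjacent to a vertex of $Y$.}
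\end{equation}
In particular, $x$ has exactly two big neighbours. Call them $q$ and $q'$, in either order, and name the colors so that $c(xq)=1$ and $c(xq')=2$. Put $C'=C\setminus\{1,2\}$. By Fact~\ref{fact:lock}, both $q$ and $q'$ see all $\Delta-1$ colors of $C'$. Hence they have degree $\Delta$ already in $G-Y$, and have no neighbour in $Y$. Let $F=G-Y-x$, and let $f$ be the restriction of $c$ to $F$. Then
\[
M_f(q)=M_f(q')=\{1,2\}.
\]

\begin{lem}\label{lem:two}
There are distinct vertices $w_1,w_2$ of $F$, each with a neighbour in $Y$ and each missing $1$ and $2$ in $f$, with the following property. For all $\alpha\in\{1,2\}$ and $\gamma\in C'$, the $(\gamma,\alpha)$-path from $q$ in $f$ ends at $w_\alpha$.
\end{lem}

\begin{proof}
Let $c'$ be obtained from $c$ by exchanging the colors of $xq$ and $xq'$. It is valid by Fact~\ref{fact:add}, because $q$ and $q'$ miss both $1$ and $2$ in $f$. By (\ref{eq:all}), both $c$ and $c'$ are locked at $x$. Let $w_1$ and $w_2$ be their respective terminals; neither is $x$, $q$ or $q'$. Removing $x$ from the $(1,\gamma)$-path from $x$ in $c$, and from the $(2,\gamma)$-path from $x$ in $c'$, gives the required paths.

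It remains to show that $w_1\ne w_2$. Take $\gamma\in C'$. In $f$, one $\{1,\gamma\}$-component has ends $q$ and $w_1$. Removing $x$ from the $(1,\gamma)$-path from $x$ in $c'$ gives a $\{1,\gamma\}$-component with ends $q'$ and $w_2$. Since $q'\notin\{q,w_1\}$, these components are different, and so $w_1\neq w_2$.
\end{proof}

\subsection{The structure of $G$ near a pivot}

\begin{lem}\label{lem:big}
We have $\Delta\ge4$. Moreover, every neighbour $p\neq x$ of $q$ or of $q'$ sees both $1$ and $2$ in $f$. In particular, $p$ is big and $p\notin\{q,q'\}$.
\end{lem}

\begin{proof}
A vertex of $Y$ has at most one neighbour other than $x$. As $w_1\ne w_2$, it follows that $|Y|\ge2$, and $x$ has degree at least four.

By symmetry, let $p$ be adjacent to $q$, and put $\eta=f(qp)\in C'$. Suppose that $p$ misses some $\alpha\in\{1,2\}$. Then the $(\eta,\alpha)$-path from $q$ ends at $p$, so $p=w_\alpha$. Thus $p$ misses both $1$ and $2$, and the same argument gives $p=w_1=w_2$, a contradiction. So $p$ sees the three colors $1,2,\eta$. It differs from $q$ and $q'$, which miss $1$ and $2$.
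\end{proof}

\subsection{Excluding a secondary pivot}

\begin{lem}\label{lem:second}
No neighbour of $q$ other than $x$ is a pivot.
\end{lem}

\begin{proof}
Suppose that $p\neq x$ is a pivot adjacent to $q$. Like every pivot, $p$ has exactly two big neighbours, say $q$ and $p'$. By Lemma~\ref{lem:big}, $p$ is not adjacent to $x$, so $pp'$ is an edge of $F$. Let $Z$ be the set of small vertices adjacent to $p$ in $F$. Put $\eta=f(qp)\in C'$ and $\beta=f(pp')$. Write $\{1,2\}=\{\alpha,\bar\alpha\}$ with $\alpha\ne\beta$. We shall recolor $qp$ with $\alpha$, so that $q$ misses $\eta$.

We first show that
\begin{equation}\label{eq:sep}
\text{$p$ and $q$ lie in different $\{\alpha,\beta\}$-components of $f$.}
\end{equation}
By Lemma~\ref{lem:big}, some edge $pz$ has color $\alpha$, and $z\in Z$ because $\alpha\notin\{\eta,\beta\}$. The $(\eta,\alpha)$-path from $q$ begins with $q,p,z$. It does not end at $z$, since $w_\alpha$ misses $\alpha$. So the small vertex $z$ sees exactly $\alpha$ and $\eta$, and it misses $\beta$. The component of $p$ therefore has an end, namely $z$, that sees $\alpha$. The component of $q$ has no such end: it is the single vertex $q$ if $\beta=\bar\alpha$, and it has ends $q$ and $w_\alpha$ if $\beta\in C'$. This proves (\ref{eq:sep}).

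Now restrict $f$ to $F-Z$ and recolor $qp$ with $\alpha$. The only edges at $p$ are $pq$ and $pp'$, and $\alpha\in M_f(q)$, so the result is proper. A bichromatic cycle would contain both of these edges, contradicting (\ref{eq:sep}). So the result is valid. In it, $p$ and its neighbour $q$ both miss $\eta$, and hence it is not locked at $p$ by Fact~\ref{fact:lock}. By Lemma~\ref{lem:ext}, applied to $F$, $p$ and $Z$, it extends to a valid coloring $g$ of $F$.

By Lemma~\ref{lem:big}, neither $q$ nor $q'$ has a neighbour in $Z$, and $p\neq q'$. Thus $qp$ is the only edge at $q$ or $q'$ on which $g$ differs from $f$, and
\[
M_g(q)=\{\bar\alpha,\eta\},\qquad M_g(q')=\{\alpha,\bar\alpha\}.
\]
Color $xq$ with $\bar\alpha$ and $xq'$ with $\alpha$. Since the $(\bar\alpha,\alpha)$-path from $q'$ in $g$ is a single vertex, Fact~\ref{fact:add} shows that this is a valid coloring of $G-Y$. In it, $x$ and its neighbour $q$ both miss $\eta$. By Fact~\ref{fact:lock} it is not locked at $x$, contrary to (\ref{eq:all}).
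\end{proof}

\subsection{The final contradiction}

Let $T$ be the set of big vertices that are not pivots. Recall that $x$ was an arbitrary pivot and $q$ was either of its big neighbours. By Lemmas~\ref{lem:big} and~\ref{lem:second}, every big vertex adjacent to a pivot therefore has $\Delta-1\ge3$ neighbours in $T$. In particular, $T\ne\emptyset$.

A vertex of $T$ adjacent to no pivot also has at least three neighbours in $T$, since it has at least three big neighbours. So the subgraph induced by $T$ has minimum degree at least three. This is impossible in a 2-degenerate graph, and Theorem~\ref{thm:main} follows. \hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{AMR} N.~Alon, C.~McDiarmid and B.~Reed, \emph{Acyclic coloring of graphs}, Random Structures and Algorithms 2 (1991), 277--288.

\bibitem{ASZ} N.~Alon, B.~Sudakov and A.~Zaks, \emph{Acyclic edge colorings of graphs}, Journal of Graph Theory 37 (2001), 157--167.

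\bibitem{ABHK} N.~Anto, M.~Basavaraju, S.~M.~Hegde and S.~Kulamarva, \emph{Upper bounds on the acyclic chromatic index of degenerate graphs}, arXiv:2305.01948.

\bibitem{BC} M.~Basavaraju and L.~S.~Chandran, \emph{Acyclic edge coloring of 2-degenerate graphs}, Journal of Graph Theory 69 (2012), 1--27; arXiv:0803.2433.

\bibitem{EP} L.~Esperet and A.~Parreau, \emph{Acyclic edge-coloring using entropy compression}, European Journal of Combinatorics 34 (2013), 1019--1027.

\bibitem{Fiam} J.~Fiam\v{c}\'{\i}k, \emph{The acyclic chromatic class of a graph} (in Russian), Mathematica Slovaca 28 (1978), 139--145.

\bibitem{Grun} B.~Gr\"unbaum, \emph{Acyclic colorings of planar graphs}, Israel Journal of Mathematics 14 (1973), 390--408.

\bibitem{Hou} J.~Hou, \emph{Acyclic edge coloring of sparse graphs}, arXiv:1202.6129.

\bibitem{KLS} L.~Kirousis, J.~Livieratos and A.~Singh, \emph{An improvement on the bound for the acyclic chromatic index}, arXiv:2602.14859.

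\bibitem{MNS} R.~Muthu, N.~Narayanan and C.~R.~Subramanian, \emph{Acyclic edge colouring of outerplanar graphs}, in Proceedings of AAIM 2007, LNCS 4508, 144--152.

\bibitem{WZ} T.~Wang and Y.~Zhang, \emph{Acyclic edge coloring of graphs}, Discrete Applied Mathematics 167 (2014), 290--303; arXiv:1302.2405.

\end{thebibliography}

\end{document}
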